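\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Assouad dimension of typical self-affine sets with overlaps in the plane}
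\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix the linear parts of an affine iterated function system, with norms less than $1/2$, and choose the translations at random. Falconer and Solomyak proved that the Hausdorff dimension of the attractor is almost surely the affinity dimension, and Fraser asked for the generic value of the Assouad dimension. We answer this question for dominated planar systems with overlaps. If the affinity dimension is not $1$, then for almost every choice of translations either the strong separation condition holds or the Assouad dimension is $2$. Equivalently, a typical attractor is porous exactly when it is strongly separated. No irreducibility or projective separation is assumed. Overlaps occur on open sets of systems whose affinity dimension is arbitrarily close to $1$. The proof shows that typical overlaps project to sets of positive length, and uses them to build long approximate progressions on the fibres of a projection.
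\end{abstract}

\section{Introduction}

Let $\mathsf A=(A_1,\ldots,A_m)$, $m\ge2$, be a tuple of invertible contracting $2\times2$ matrices. Each $t=(t_1,\ldots,t_m)\in\rr^{2m}$ determines the maps $f_i^t(z)=A_iz+t_i$ and a \emph{self-affine set}, the non-empty compact solution of
\[
F_t=\bigcup_{i=1}^m f_i^t(F_t).
\]
The \emph{strong separation condition} (SSC) holds when this union is disjoint. Put $\I=\{1,\ldots,m\}$ and, for a word $u=i_1\cdots i_n$, put $A_u=A_{i_1}\cdots A_{i_n}$. We denote by $s$ the affinity dimension of $\mathsf A$; see \cite{Fa}. We mainly need to know that $s-1$ has the same sign as $\lim_n\frac1n\log\sum_{u\in\I^n}\|A_u\|$. The generic Hausdorff dimension is given by the following theorem of Falconer, with the constant $1/2$ due to Solomyak.

\begin{thm}[\cite{Fa,So}]
If $\|A_i\|<1/2$ for all $i$, then $\dim_HF_t=\min\{s,2\}$ for Lebesgue almost every $t$.
\end{thm}

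The \emph{Assouad dimension} $\dim_AF$ is the infimum of the numbers $\alpha$ for which there is $C$ such that, for all $0<r<R$, the part of $F$ in any ball of radius $R$ can be covered by $C(R/r)^\alpha$ balls of radius $r$. A planar set has Assouad dimension less than $2$ if and only if it is \emph{porous}, meaning that every ball contains a ball of proportional radius which misses the set \cite{Lu}.

Fraser \cite[Question 4.3]{Fr} asked for the generic Assouad dimension in the setting of the theorem above. Fraser, Miao and Troscheit \cite{FMT} raised the question again, since in all the random models they studied the Assouad dimension is almost surely maximal.

For similarities the effect of overlaps is well understood. Fraser, Henderson, Olson and Robinson \cite{FHOR} proved that a self-similar subset of $\rr$ without the weak separation property has Assouad dimension $1$, and Garc\'ia \cite{Ga} found the corresponding formula in $\rr^d$. Peres, Simon and Solomyak \cite{PSS} proved that overlaps typically force zero Hausdorff measure. Fraser and Orponen \cite{FO} showed that, on the line, the Assouad dimension need not be almost surely constant. The proofs in \cite{FHOR,Ga} depend on maps $f_u^{-1}\circ f_v$ close to the identity. In an affine system the matrices $A_u^{-1}A_v$, $u\ne v$, may all stay away from the identity, and then there are no such maps.

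For self-affine sets, B\'ar\'any, K\"aenm\"aki and Rossi \cite{BKR} and B\'ar\'any, K\"aenm\"aki and Yu \cite{BKY} expressed the Assouad dimension in terms of slices under the SSC. Fraser and Rutar \cite{FR} allowed overlaps for diagonal matrices, under a separation condition on the projection. Anttila and Rutar \cite{AR} gave a formula without separation, in terms of the largest slice of a weak tangent. None of these results gives the value of the dimension for a typical overlapping system, and that value is the subject of this article.

\subsection{Statement of the main result and some consequences}

The tuple $\mathsf A$ is \emph{dominated} if there are $C$ and $\theta<1$ such that
\[
|\det A_u|\le C\theta^{|u|}\|A_u\|^2\quad\text{for all words }u.
\]
This is an open condition, and it holds for matrices with positive entries. Let $\Theta$ be the set of unit vectors which lie in the image of a rank one limit of scalar multiples of the transposes $A_u^T$. These are the unit vectors orthogonal to the backward Furstenberg directions of \cite{AR}. We write $p_e(z)=\langle z,e\rangle$.

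\begin{theorem}\label{main}
Let $\mathsf A$ be dominated, with $\|A_i\|<1/2$ for all $i$ and $s\ne1$. For Lebesgue almost every $t\in\rr^{2m}$, one of the following holds.
\begin{enumerate}
\item The SSC holds and $\dim_AF_t<2$.
\item The SSC fails and $\dim_AF_t=2$.
\end{enumerate}
In case (2) we also have $s>1$, and for every $e\in\Theta$ the set $p_e(F_t)$ has positive length and
\[
\dim_A\bigl(F_t\cap p_e^{-1}(x)\bigr)=1\quad\text{for almost every }x\in p_e(F_t).
\]
\end{theorem}

So the maximal behaviour considered in \cite{FMT} occurs almost surely on the set of overlapping parameters, and nowhere else. That set can have interior even when $s$ is barely larger than $1$.

\begin{corollary}\label{cor}
For every $\eps>0$ there are non-empty open sets $\mathcal A\subset GL_2(\rr)^6$ and $U_1,U_2\subset\rr^{12}$ such that, for each $\mathsf A\in\mathcal A$,
\begin{enumerate}
\item $\dim_AF_t<2$ for every $t\in U_1$;
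\item $\dim_HF_t<1+\eps$ and $\dim_AF_t=2$ for almost every $t\in U_2$.
\end{enumerate}
\end{corollary}

\begin{rem}
Anttila and Rutar \cite{AR} asked whether, for weakly dominated systems without separation, $\dim_AF_t$ equals $\dim_Ap_e(F_t)$ plus the largest Assouad dimension of a slice of $F_t$ in a Furstenberg direction. They proved this under the SSC. Theorem \ref{main} confirms it for almost every overlapping parameter of the tuples considered here.
\end{rem}

Theorem \ref{main} does not identify the dimension in case (1), which is a question about slices of separated sets raised in \cite{BKY}. Our method also leaves the following open.

\begin{question}
Does the dichotomy hold when $s=1$, or when $\mathsf A$ is not dominated?
\end{question}

\subsection{Ladders}

For a unit vector $e$, let $e^\perp$ be its rotation by $\pi/2$.

\begin{definition}
Points $z_1,\ldots,z_k$ on a line $p_e^{-1}(x)$ form a \emph{$k$-ladder} if there are $y_*\in\rr$ and $h\ne0$ such that
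\[
|p_{e^\perp}(z_l)-y_*-lh|<|h|/4\quad\text{for }1\le l\le k.
\]
We denote by $L_k(t,e)$ the set of $x\in\rr$ for which $F_t\cap p_e^{-1}(x)$ contains a $k$-ladder.
\end{definition}

Invertible affine maps send ladders to ladders, however much they distort the plane. Theorem \ref{main} will be deduced from the next statement.

\begin{theorem}\label{ladders}
Let $\mathsf A$ be as in Theorem \ref{main}, with $s>1$. For almost every $t$ at which the SSC fails, and for all $k\ge1$ and $e\in\Theta$, the set $p_e(F_t)$ has positive length and $L_k(t,e)$ has full measure in it.
\end{theorem}

We lengthen a ladder by one point each time an overlap is used. For similarities this scheme appears in \cite{FHOR,Ga}. The position of the new point is adjusted by moving $t$ near a density point, as in \cite{PSS}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects facts on domination and transversality. In Section \ref{sec:proj} we show that the projections of $F_t$ are stable in measure, and in Section \ref{sec:ess} that typical overlaps have projections of positive length. Theorem \ref{ladders} is proved in Section \ref{sec:ladders} and Theorem \ref{main} in Section \ref{sec:main}. Section \ref{sec:ex} contains the examples for Corollary \ref{cor}.

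\section{Some preliminaries}\label{sec:prelim}

From now on $\mathsf A$ is dominated and $\lambda:=\max_i\|A_i\|<1/2$. Put $\lambda_-=\min_i\|A_i^{-1}\|^{-1}$. We write $|E|$ for the Lebesgue measure of $E\subset\rr$, and $a\asymp b$ when $a/b$ lies between two positive constants. The letters $c$ and $C$ denote positive constants which may change from line to line.

Let $\sigma$ be the shift on $\I^\nn$, let $\ii|n$ be the prefix of $\ii$ of length $n$, and let $\ii\wedge\jj$ be the longest common prefix of $\ii$ and $\jj$. The coding map
\[
\pi_t(\ii)=\sum_{n\ge0}A_{\ii|n}t_{i_{n+1}}
\]
is linear in $t$. We write $f^t_u$ for the composition along a word $u$, and set $F_t^u=f_u^t(F_t)$ and $P(t,e)=p_e(F_t)$. A \emph{coincidence} at $t$ is a pair $(\ii,\jj)$ with $i_1\ne j_1$ and $\pi_t(\ii)=\pi_t(\jj)$. The SSC fails exactly when there is a coincidence.

\subsection{Domination}
For $e\in\Theta$ define
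\[
a_u(e)=|A_u^Te|,\qquad e_u=\frac{A_u^Te}{a_u(e)},\qquad b_u(e)=\frac{\det A_u}{a_u(e)}.
\]
The set $\Theta$ is compact and symmetric, $e_u\in\Theta$, and there is $c_0\in(0,1)$ such that
\begin{equation}\label{dom}
c_0\|A_u\|\le a_u(e)\le\|A_u\|\quad\text{for all $e\in\Theta$ and all }u;
\end{equation}
see \cite[Section 3.1]{AR} and \cite[Lemma 2.8]{BKY}. Since $a_{uv}(e)=a_u(e)a_v(e_u)$, this gives $\|A_{uv}\|\ge c_0^2\|A_u\|\|A_v\|$. The sine of the angle between $e_u$ and $e'_u$ is at most $|\det A_u|/(a_u(e)a_u(e'))$. Hence, for $e,e'\in\Theta$,
\begin{equation}\label{forget}
\min_\pm|e_u\pm e'_u|\le C\theta^{|u|},\qquad\text{and also}\qquad |e_u-e_u'|\le C|e-e'|.
\end{equation}
With $S^t_{u,e}(x)=p_e(f^t_u(0))+a_u(e)x$, direct computation gives
\begin{equation}\label{conj}
p_e\circ f_u^t=S^t_{u,e}\circ p_{e_u},\qquad A_u(e_u^\perp)=b_u(e)\,e^\perp .
\end{equation}
By domination, $A_1$ has real eigenvalues with $|\lambda_1|>|\lambda_2|$. We fix a unit eigenvector $e^*\in\Theta$ of $A_1^T$ for $\lambda_1$, and write $p=p_{e^*}$.

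\subsection{Transversality}
The first lemma is the usual transversality estimate of \cite{Fa,So}.

\begin{lemma}\label{trans}
If $i_1\ne j_1$, the linear map $L(t)=\pi_t(\ii)-\pi_t(\jj)$ satisfies $|L^Te|\ge c$ for all unit vectors $e$, where $c>0$ depends only on $\lambda$. In particular $L$ maps onto $\rr^2$.
\end{lemma}

\begin{proof}
Take $t_{i_1}=e$, $t_{j_1}=-e$ and all other $t_i$ equal to zero. Then $|L(t)-2e|\le2\lambda/(1-\lambda)<2$.
\end{proof}

Call $\W\subset\I^N$ \emph{thin} if $\sum_{w\in\W}\|A_w\|<1$. Call $\ii\in\I^\nn$ \emph{thin} if $\ii\in u\W^\nn$ for some word $u$ and some thin $\W$.

\begin{lemma}\label{thin}
For almost every $t$, there is no coincidence $(\ii,\jj)$ with both $\ii$ and $\jj$ thin.
\end{lemma}

\begin{proof}
By countability it suffices to treat $\ii\in u\W^\nn$ and $\jj\in u'\W'^\nn$, for fixed thin sets $\W,\W'$ and fixed words $u,u'$ with different first letters, and to take $t$ in a ball. Choose $q<1$ such that $\sum\|A_w\|^q\le1$ over each of $\W$ and $\W'$. Stop a concatenation $w_1w_2\cdots$ when $\prod\|A_{w_n}\|$ first falls below $\rho$. Each family then has $O(\rho^{-q})$ stopped words, and the corresponding pieces of $F_t$ have diameter $O(\rho)$. By Lemma \ref{trans}, two given pieces meet for a set of $t$ of measure $O(\rho^2)$. The total measure is $O(\rho^{2-2q})$, which tends to $0$.
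\end{proof}

For a probability measure $\nu$ on $\rr$, put
\[
I_q(\nu)=\iint|x-y|^{-q}\,d\nu\,d\nu\quad(0<q<1),\qquad
I_q(\nu)=\int|\hat\nu(\xi)|^2|\xi|^{q-1}\,d\xi\quad(1<q<2).
\]
Let $\gamma$ be the standard Gaussian measure on $\rr^{2m}$.

\begin{lemma}\label{energy}
Let $q\in(0,2)\setminus\{1\}$ and $\W\subset\I^N$ satisfy $Z:=\sum_{w\in\W}\|A_w\|^q>c_0^{-2q}$. Let $\mu$ be the Bernoulli measure on $\W^\nn$ with weights $\|A_w\|^q/Z$, and let $\nu_{t,e}$ be its image under $p_e\circ\pi_t$. Then
\[
\sup_{e\in\Theta}\int I_q(\nu_{t,e})\,d\gamma(t)<\infty .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{trans} and \eqref{dom}, $p_e(\pi_t(\ii)-\pi_t(\jj))$ is a centred Gaussian variable with standard deviation $d\ge c\|A_{\ii\wedge\jj}\|$. Its moment of order $-q$ is a constant times $d^{-q}$ when $q<1$, and so is $\int\exp(-d^2\xi^2/2)|\xi|^{q-1}d\xi$. In both cases the integral is therefore at most
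\[
C\iint\|A_{\ii\wedge\jj}\|^{-q}\,d\mu\,d\mu
\le C\sum_{n\ge0}\sum_{u\in\W^n}\mu[u]^2\|A_u\|^{-q}
\le C\sum_{n\ge0}\bigl(c_0^{-2q}/Z\bigr)^n .\qedhere
\]
\end{proof}

\section{Stability of the projections}\label{sec:proj}

In Sections \ref{sec:proj}--\ref{sec:ladders} we assume $s>1$. Lemma \ref{energy} controls one direction at a time, and we need all directions of $\Theta$ at once. Results on the dimension of all projections are in \cite{FK,BHR}, and on their absolute continuity for certain systems in \cite{ARW}. We also need uniformity in $t$, so we give a direct proof.

Fix $q\in(1,2)$ and $N$ such that Lemma \ref{energy} applies with $\W=\I^N$. In this section $\mu$ and $\nu_{t,e}$ refer to that choice. A \emph{block word} is a word whose length is a multiple of $N$. For $\rho<1$, let $\U(\rho)$ be the set of block words $u$ with $\|A_u\|\le\rho$ that have no shorter block prefix with this property. For $u\in\U(\rho)$ we have $a_u(e)\asymp\rho$ and $|u|\ge c\log(1/\rho)$.

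Fix an even smooth probability density $K$ supported in $[-1,1]$. Put $K_r(x)=K(x/r)/r$ and $H_r=K_r-K_{r/2}$. By \eqref{conj}, with $a_u=a_u(e)$,
\begin{equation}\label{dec}
(\nu_{t,e}*H_r)(x)=\sum_{u\in\U(\rho)}\frac{\mu[u]}{a_u}\,(\nu_{t,e_u}*H_{r/a_u})\bigl((S^t_{u,e})^{-1}x\bigr).
\end{equation}
For $t,t'$ in a bounded set and $0<\delta\le1$, the functions $\nu_{t,e}*H_\delta$ are supported in a fixed interval, and
\begin{equation}\label{lip}
\|\nu_{t,e}*H_\delta-\nu_{t',e'}*H_\delta\|_\infty\le C\delta^{-2}\bigl(|t-t'|+|e-e'|\bigr).
\end{equation}

\begin{proposition}\label{uniform}
There is $\beta>0$ such that the compact sets
\[
G_M=\bigl\{t:\ |t|\le M,\ \|\nu_{t,e}*H_r\|_1\le Mr^\beta\text{ for all }e\in\Theta,\ 0<r\le1\bigr\},\qquad M\in\nn,
\]
cover almost all of $\rr^{2m}$.
\end{proposition}

\begin{proof}
Let $t$ range over a ball, and put $\eta=(q-1)/2$. Since $|\hat H_1(\xi)|\le C|\xi|^\eta$, the Cauchy--Schwarz inequality and Plancherel's theorem give
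\[
\|\nu_{t,e}*H_\delta\|_1\le C\delta^\eta I_q(\nu_{t,e})^{1/2}.
\]
Let $0<\eps\le1/2$, let $n$ be large, let $2^{-n-1}\le r\le2^{-n}$, and use \eqref{dec} with $\U_n=\U(2^{-(1-\eps)n})$. Then $r/a_u\asymp2^{-\eps n}$. By \eqref{forget}, $e_u$ is within $C2^{-\alpha n}$ of $\pm e^*_u$, where $\alpha>0$ does not depend on $\eps$. The sign does not affect the $L^1$ norm. So \eqref{lip} gives, for all $e\in\Theta$,
\[
\|\nu_{t,e}*H_r\|_1\le C2^{-\eps\eta n}\sum_{u\in\U_n}\mu[u]\,I_q(\nu_{t,e_u^*})^{1/2}+C2^{(2\eps-\alpha)n}.
\]
The sum does not depend on $e$ or $r$. By Lemma \ref{energy} its $\gamma$-integral is bounded in $n$, so it is $O(n^2)$ for almost every $t$. Choose $\eps<\alpha/2$. For the remaining values of $r$, use $\|\nu_{t,e}*H_r\|_1\le2$.
\end{proof}

Fix $G=G_M$. For $t\in G$, the functions $\nu_{t,e}*K_{2^{-n}}$ converge in $L^1$, uniformly in $e$. Hence $\nu_{t,e}$ has a density $\varphi_{t,e}$, and $e\mapsto\varphi_{t,e}$ is continuous from $\Theta$ to $L^1$. The next lemma is a density argument of the kind used in \cite{MS}.

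\begin{lemma}\label{spread}
Fix $t$. Let $E(e)\subset P(t,e)$, $e\in\Theta$, be measurable sets with $\inf_e|E(e)|>0$. Suppose that $S^t_{u,e}(E(e_u))\subset E(e)$ up to a null set, for all $e$ and all block words $u$. Then there is $c>0$ such that
\[
|E(e)\cap B(x,r)|\ge2cr\quad\text{for all } e\in\Theta,\ x\in P(t,e),\ 0<r\le1 .
\]
In particular $E(e)$ has full measure in $P(t,e)$.
\end{lemma}

\begin{proof}
Write $x=p_e\pi_t(\ii)$, and let $u$ be the shortest block prefix of $\ii$ with $\|A_u\|\diam F_t\le r$. The set $S^t_{u,e}(E(e_u))$ lies in $B(x,r)$ and has measure at least a constant times $r$. It follows that $P(t,e)\setminus E(e)$ contains none of its density points.
\end{proof}

For $t\in G$ the densities $\varphi_{t,e}$ form a compact subset of $L^1$, so they are uniformly integrable. Thus the lemma applies to $E(e)=P(t,e)\cap\{\varphi_{t,e}>0\}$. We conclude that $\varphi_{t,e}>0$ almost everywhere on $P(t,e)$, and that there is $c_1=c_1(t)>0$ with
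\begin{equation}\label{lower}
|P(t,e)\cap B(x,r)|\ge2c_1r\qquad(e\in\Theta,\ x\in P(t,e),\ 0<r\le1).
\end{equation}

Later the parameter will have to depend on the fibre that we are looking at. The next lemma allows this. Convergence of affine maps means convergence of their coefficients.

\begin{lemma}\label{moving}
Let $t_0\in G$, let $w$ be a word, and let $e_n\to e$ in $\Theta$. Let $T_n:\rr\to\rr^{2m}$ be affine maps converging to the constant $t_0$, and let $X_n:\rr\to\rr$ be affine maps converging to a non-constant map $X$. Then the measure of
\[
Y_n=\bigl\{x:\ X(x)\in p_e(F^w_{t_0}),\ T_n(x)\in G,\ X_n(x)\notin p_{e_n}(F^w_{T_n(x)})\bigr\}
\]
tends to $0$.
\end{lemma}

\begin{proof}
The maps $x\mapsto(S^{T_n(x)}_{w,e_n})^{-1}X_n(x)$ are affine and have a non-constant limit. Using them in place of $X_n$, we may assume that $w$ is empty. Since $|X^{-1}E\,\triangle\,X_n^{-1}E|\to0$ for every bounded measurable set $E$, a change of variable lets us also assume $X_n(x)=X(x)=x$.

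Let $J$ be a bounded interval containing $P(t_0,e)$, and let $D_n=\{x\in J:T_n(x)\in G\}$. We claim that, with $\beta'=\min\{\beta,1\}/4$,
\begin{equation}\label{claim}
\int_{D_n}\bigl|(\nu_{T_n(x),e_n}*H_r)(x)\bigr|\,dx\le Cr^{\beta'}
\end{equation}
for all large $n$ and all small $r$. Apply \eqref{dec} with $\rho=r^{3/4}$, so that $\delta_u:=r/a_u\asymp r^{1/4}$. For large $n$ and every $u$, the affine function $g_u(x)=(S^{T_n(x)}_{u,e_n})^{-1}x$ has slope between $1/(2a_u)$ and $2/a_u$. On $D_n$, the term of $u$ therefore vanishes outside an interval $J_u$ of length $Ca_u$.

If $J_u$ meets $D_n$, pick $x_u\in J_u\cap D_n$. On $J_u\cap D_n$, replace the measure $\nu_{T_n(x),(e_n)_u}$ by $\nu_{T_n(x_u),(e_n)_u}$. Since $T_n(x_u)\in G$, estimate \eqref{lip} shows that the integral of the term of $u$ is at most
\[
\mu[u]\bigl(2M\delta_u^\beta+C\delta_u^{-2}a_u\bigr)\le C\mu[u]\,r^{\beta'}.
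\]
Summing over $u$ proves \eqref{claim}.

Put $\psi_{n,j}(x)=(\nu_{T_n(x),e_n}*K_{2^{-j}})(x)$. If $x\in Y_n$, then $x$ lies outside the support of $\nu_{T_n(x),e_n}$, so $\psi_{n,j}(x)=0$ for all large $j$. Telescoping and using \eqref{claim}, we get $\int_{Y_n}\psi_{n,j}\le C2^{-\beta'j}$. For fixed $j$, we have $\psi_{n,j}\to\varphi_{t_0,e}*K_{2^{-j}}$ uniformly on $J$. Hence
\[
\limsup_n\int_{Y_n}\varphi_{t_0,e}\le C2^{-\beta'j}+\|\varphi_{t_0,e}-\varphi_{t_0,e}*K_{2^{-j}}\|_1,
\]
and the right side tends to $0$ as $j\to\infty$. Since $\varphi_{t_0,e}>0$ almost everywhere on $P(t_0,e)\supset Y_n$, it follows that $|Y_n|\to0$.
\end{proof}

\begin{corollary}\label{cont}
If $t\in G$, $w$ is a word and $e_n\to e$ in $\Theta$, then $|p_{e_n}(F_t^w)\,\triangle\,p_e(F_t^w)|\to0$.
\end{corollary}

\begin{proof}
One half is Lemma \ref{moving} with $T_n$ constant. The other holds because $p_{e_n}(F^w_t)$ eventually lies in any neighbourhood of the compact set $p_e(F^w_t)$.
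\end{proof}

\section{Typical overlaps are essential}\label{sec:ess}

Two pieces of $F_t$ could meet while their projections barely touch, and such an overlap would be of no use to us. For $0<\rho<1$, let $\ii[\rho]$ be the shortest prefix $u$ of $\ii$ with $a_u(e^*)\le\rho$. Then $\lambda_-\rho\le a_{\ii[\rho]}(e^*)\le\rho$.

\begin{definition}
A coincidence $(\ii,\jj)$ at $t$ is \emph{essential} if
\[
\limsup_{\rho\to0}\ \rho^{-1}\bigl|p(F_t^{\ii[\rho]})\cap p(F_t^{\jj[\rho]})\bigr|>0 .
\]
\end{definition}

\begin{proposition}\label{essential}
For almost every $t$, every coincidence at $t$ is essential.
\end{proposition}

For $t\in\bigcup_MG_M$, write $P(e)=P(t,e)$ and, with $c_1$ from \eqref{lower}, define
\[
\partial(e)=\bigl\{x\in P(e):\ |P(e)\cap B(x,r)|\le2(1-c_1)r\text{ for all }0<r\le\lambda_-\bigr\}.
\]
Note that $\partial(-e)=-\partial(e)$. We first show that these sets are small, and then that few sequences can stay over them.

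\begin{lemma}\label{porous}
There is $\kappa=\kappa(t)\in(0,1)$ with the following property. For every $C_1$ there is $C$ such that, for all $e\in\Theta$ and $0<\rho<1$, the $C_1\rho$-neighbourhood of
\[
\bigcup\{\partial(e'):\ e'\in\Theta,\ |e'-e|\le C_1\rho\}
\]
meets at most $C\rho^{\kappa-1}$ of the intervals $[j\rho,(j+1)\rho)$, $j\in\mathbb Z$.
\end{lemma}

\begin{proof}
By the Lebesgue density theorem, Corollary \ref{cont} and compactness of $\Theta$, there is $\eps_0>0$ with the following property. For each $e$ there are an interval $I(e)\subset[-1/\eps_0,1/\eps_0]$ of length $\eps_0$ and a radius $r(e)\le\lambda_-$ such that
\[
|P(e')\cap B(y,r(e))|>2(1-c_1)r(e)\quad\text{whenever }y\in I(e),\ |e'-e|\le\eps_0 .
\]
Let $x\in P(e)$ and $0<r\le1$. Choose $u$ with $x\in p_e(F_t^u)$ and $\|A_u\|\asymp r$, so small that $S^t_{u,e}(I(e_u))\subset B(x,r)$. Let $|e'-e|\le\eps r$, where $\eps$ is a small constant. Then $|e'_u-e_u|\le\eps_0$ by \eqref{forget}. Since $P(e')\supset S^t_{u,e'}(P(e'_u))$, the interval $S^t_{u,e'}(I(e_u))$ misses $\partial(e')$. This interval contains the middle half of $S^t_{u,e}(I(e_u))$.

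Thus $B(x,r)$ contains an interval of length $cr$ which misses all the sets $\partial(e')$ with $|e'-e|\le\eps r$. The neighbourhood in the statement lies within $O(\rho)$ of $P(e)$. It is therefore porous at all scales between $C\rho$ and $1$, with a constant independent of $e$, $\rho$ and $C_1$. So there is an integer $b$ such that, at these scales, the neighbourhood misses one of the $b$ children of each $b$-adic interval. The count follows.
\end{proof}

The next proof compares a set of sequences with a Bernoulli measure on its long subwords. Jordan and Rapaport \cite{JR} used a comparison of this kind for ergodic measures.

\begin{lemma}\label{edge}
For almost every $t$ the following holds. Let $\ii\in\I^\nn$, and suppose that $p_e\pi_t(\kk)\in\partial(e)$ for every accumulation point $(e,\kk)$ of the sequence $(e^*_{\ii|n},\sigma^n\ii)$. Then $\ii$ is thin.
\end{lemma}

\begin{proof}
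For each pair $(q,\W)$ as in Lemma \ref{energy}, with $q<1$ rational, the function
\[
R_n(t)=\sum_{u\in\W^n}\mu[u]\,I_q(\nu_{t,e^*_u})
\]
has $\gamma$-integral bounded in $n$. So $R_n(t)=O(n^2)$ for almost every $t$. There are countably many pairs, and we fix $t\in\bigcup_M G_M$ for which this holds for all of them. Fix a rational $q\in(1-\kappa,1)$ and an integer $D$ with $\theta^D\le\lambda$.

Let $\F_n$ be the set of words of length $n$ which occur infinitely often in $\ii$. The sums $Z_n=\sum_{u\in\F_n}\|A_u\|^q$ are submultiplicative, so $\Lambda=\lim_n\frac1n\log Z_n$ exists and $Z_n\ge\exp(\Lambda n)$. We claim that $\Lambda\le0$.

Suppose that $\Lambda>0$, and let $\eps>0$. Choose $N$ with $c_0^{-2q}<Z_N\le\exp((\Lambda+\eps)N)$. Let $\mu$ and $\nu_{t,e}$ be the measures of Lemma \ref{energy} for $\W=\F_N$. Each word of $\F_{nN}$ is a concatenation of words of $\W$, so
\begin{equation}\label{big}
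\sum_{u\in\F_{nN}}\mu[u]\ge Z_{nN}Z_N^{-n}\ge\exp(-\eps nN).
\end{equation}

Now put $\rho=\lambda^{nN}$, and write $u\in\F_{(D+1)nN}$ as $u=u'u''$ with $|u''|=nN$. Since $u$ occurs infinitely often in $\ii$, \eqref{forget} gives an accumulation point $(e,\kk)$ such that $\kk$ begins with $u''$ and $e$ is within $C\rho$ of $\pm e^*_{u'}$. Also $\diam F_t^{u''}\le C\rho$. Hence $p_{e^*_{u'}}(F_t^{u''})$ lies in the neighbourhood $V_{u'}$ which Lemma \ref{porous} associates with $e^*_{u'}$ and $\rho$, for a fixed $C_1$.

For any probability measure $\nu$, the Cauchy--Schwarz inequality over the grid intervals gives $\nu(V_{u'})^2\le C\rho^{\kappa-1}\rho^qI_q(\nu)$. Therefore
\[
\sum_{u\in\F_{(D+1)nN}}\mu[u]\le\sum_{u'\in\W^{Dn}}\mu[u']\,\nu_{t,e^*_{u'}}(V_{u'})\le C\rho^{(q+\kappa-1)/2}R_{Dn}(t)^{1/2}.
\]
Comparing with \eqref{big} and letting $n\to\infty$, we obtain
\[
2(D+1)\eps\ge(q+\kappa-1)\log(1/\lambda).
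\]
This is false for small $\eps$, so $\Lambda\le0$.

Consequently $\sum_{u\in\F_n}\|A_u\|\le\lambda^{(1-q)n}Z_n\to0$, and $\F_n$ is thin for some $n$. Beyond some position, every subword of $\ii$ of length $n$ belongs to $\F_n$. So $\ii$ is thin.
\end{proof}

\begin{proof}[Proof of Proposition \ref{essential}]
Take $t$ satisfying Lemmas \ref{thin} and \ref{edge}, and suppose that a coincidence $(\ii,\jj)$ is not essential. Let $x=p\pi_t(\ii)=p\pi_t(\jj)$ and $\rho=a_{\ii|n}(e^*)$, so that $\ii[\rho]=\ii|n$. Fix $r\le\lambda_-$. By \eqref{lower}, the set $p(F_t^{\jj[\rho]})$ has measure at least $2c_1r\rho$ in $B(x,r\rho)$. Its intersection with $p(F_t^{\ii|n})$ has measure $o(\rho)$. Rescaling by $(S^t_{\ii|n,e^*})^{-1}$, we get
\[
\bigl|P(e^*_{\ii|n})\cap B(x_n,r)\bigr|\le2(1-c_1)r+o(1),\qquad x_n=p_{e^*_{\ii|n}}\pi_t(\sigma^n\ii).
\]
By Corollary \ref{cont}, $\ii$ satisfies the hypothesis of Lemma \ref{edge}, and so it is thin. The same holds for $\jj$, contrary to Lemma \ref{thin}.
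\end{proof}

\section{Proof of Theorem \ref{ladders}}\label{sec:ladders}

\subsection*{Sketch of the proof}
We use induction on $k$. An essential coincidence gives two small pieces whose projections overlap substantially. The thicker piece contains $k$-ladders on almost all of its fibres. Moving $t$ slides the thinner piece along the fibres, until it supplies the next point of the ladder. The required displacement depends on the fibre, which is why we need Lemma \ref{moving}. At a density point, this can be done without leaving any given set of parameters of positive measure.

\subsection*{Frames}
A \emph{$k$-frame} for $(t,e)$ consists of words $w_1,\ldots,w_k$ and numbers $y_*$ and $h\ne0$ such that
\[
|p_{e^\perp}(z)-y_*-lh|<|h|/4\quad\text{for all }z\in F_t^{w_l},\ 1\le l\le k .
\]
Its \emph{base} is the compact set $\bigcap_lp_e(F_t^{w_l})$. Being a frame is an open condition on $(t,e)$. The set $L_k(t,e)$ is the union of the bases of the countably many frames with $y_*$ and $h$ rational. In particular $|L_k(t,e)|$ is a Borel function of $t$. By \eqref{conj},
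\begin{equation}\label{inv}
S^t_{u,e}(L_k(t,e_u))\subset L_k(t,e).
\end{equation}

\begin{lemma}\label{all}
If $t\in G_M$ and $|L_k(t,e^*)|>0$, then $L_k(t,e)$ has full measure in $P(t,e)$ for every $e\in\Theta$.
\end{lemma}

\begin{proof}
Some frame for $(t,e^*)$ has a base of positive measure. By Corollary \ref{cont} and symmetry, $|L_k(t,e)|\ge c$ for all $e\in\Theta$ near $\pm e^*$. If $u=11\cdots1$ is long enough, then $e_u$ is near $\pm e^*$ for every $e\in\Theta$, by \eqref{forget}. So \eqref{inv} gives $\inf_e|L_k(t,e)|>0$, and Lemma \ref{spread} applies.
\end{proof}

By Lemma \ref{all} and \eqref{lower}, it suffices to prove the following for each $k$:
\begin{equation}\label{ind}
|L_k(t,e^*)|>0\quad\text{for almost every $t$ at which the SSC fails.}
\end{equation}
The case $k=1$ follows from \eqref{lower}.

\subsection*{The inductive step}
Suppose that \eqref{ind} holds for $k$ and fails for $k+1$. By Propositions \ref{uniform} and \ref{essential}, there are $G=G_M$ and a Borel set $B\subset G$ of positive measure such that every $t\in B$ has an essential coincidence and satisfies
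\[
|L_k(t,e^*)|>0,\qquad |L_{k+1}(t,e^*)|=0 .
\]
By Fubini's theorem and the density theorem on the line, we may choose $t_0\in B$ such that $0$ is a density point of $\{\xi\in\rr:t_0+\xi\tau\in B\}$ for every $\tau\in\mathbb Q^{2m}$.

\medskip\noindent\textbf{Step 1. Renormalizing the overlap.}
Let $(\ii,\jj)$ be an essential coincidence at $t_0$. Choose $\rho_n\to0$ along which the ratio in the definition stays above a positive constant, and put $u_n=\ii[\rho_n]$ and $v_n=\jj[\rho_n]$. Passing to a subsequence, and exchanging $\ii$ and $\jj$ if necessary, we may assume that
\[
|b_{v_n}(e^*)|\le|b_{u_n}(e^*)|,\qquad e_n:=e^*_{u_n}\to e,\qquad e_n':=e^*_{v_n}\to e'.
\]
Write $a_n=a_{u_n}(e^*)$ and $b_n=b_{u_n}(e^*)$. Then $a_n\asymp\rho_n$, and $b_n/a_n\to0$ by domination. Also $\|A_{u_n}^{-1}\|\le1/(c_0|b_n|)$ by \eqref{dom}.

Let $\Phi_n^t=(f_{u_n}^t)^{-1}\circ f_{v_n}^t$. Then
\begin{equation}\label{union}
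f_{u_n}^t\bigl(F_t\cup\Phi_n^t(F_t)\bigr)\subset F_t .
\end{equation}
Use the coordinates $(x,y)=(p_{e_n'},p_{e_n'^\perp})$ in the domain of $\Phi^t_n$ and $(p_{e_n},p_{e_n^\perp})$ in its range. By \eqref{conj},
\[
\Phi_n^{t_0}(x,y)=\bigl(g_n(x),\ \alpha_n+\Delta_nx+\omega_ny\bigr),
\]
where $g_n$ is affine with slope $\asymp1$ and $|\omega_n|\le1$. We have $|\Delta_n|\le\|A_{u_n}^{-1}A_{v_n}\|\le C\rho_n/|b_n|$, so
\[
\ell_n:=|b_n|(1+|\Delta_n|)\le C\rho_n .
\]
Because of the coincidence, $\Phi_n^{t_0}$ sends a point of $F_{t_0}$ to a point of $F_{t_0}$. Hence $|\alpha_n|\le C(1+|\Delta_n|)$ and $g_n(0)$ is bounded. We may assume that $g_n$ converges to a non-constant affine map $g$.

\medskip\noindent\textbf{Step 2. Choosing the frame.}
By the choice of $\rho_n$, the measure of $P(t_0,e_n)\cap g_n(P(t_0,e_n'))$ is bounded below. Corollary \ref{cont} then gives $|P(t_0,e)\cap g(P(t_0,e'))|>0$. By Lemma \ref{all}, there is a $k$-frame $(w_1,\ldots,w_k,y_*,h)$ for $(t_0,e)$ whose base $E_0$ meets $g(P(t_0,e'))$ in positive measure. Subdividing $F_{t_0}$, we find a word $w$ such that
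\begin{equation}\label{meet}
\diam F_{t_0}^w<|h|/16,\qquad \bigl|p_{e'}(F^w_{t_0})\cap g^{-1}(E_0)\bigr|>0 .
\end{equation}
Fix $y_0\in p_{e'^\perp}(F^w_{t_0})$. For large $n$ and $t$ near $t_0$, the same data form a frame for $(t,e_n)$, and
\begin{equation}\label{height}
|p_{e_n'^\perp}(z)-y_0|<|h|/8\quad\text{for all }z\in F_t^w .
\end{equation}
Let $J$ be a bounded open interval containing $p_{e'}(F^w_{t_0})$, and put $Q=J\times(-|h|/8,|h|/8)$.

\medskip\noindent\textbf{Step 3. Moving the parameter.}
Let $0<\eps<c_0/2$, to be fixed below. By Lemma \ref{trans} there is $\tau\in\mathbb Q^{2m}$ with
\[
|\pi_\tau(\jj)-\pi_\tau(\ii)-e^{*\perp}|<\eps .
\]
Then $d_n=f^\tau_{v_n}(0)-f^\tau_{u_n}(0)$ satisfies $|d_n-e^{*\perp}|<\eps$ for large $n$. Replacing $t_0$ by $t_0+\xi\tau$ adds the vector $\xi A_{u_n}^{-1}d_n$ to $\Phi_n^{t_0}$. By \eqref{conj} and the bound on $\|A_{u_n}^{-1}\|$,
\begin{equation}\label{phi}
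\Phi_n^{t_0+\xi\tau}(x,y)=\Bigl(g_n(x)+\frac{\xi\,p(d_n)}{a_n},\ \alpha_n+\Delta_nx+\omega_ny+\frac{\xi\chi_n}{b_n}\Bigr),
\end{equation}
where $|p(d_n)|<\eps$ and $|\chi_n-1|\le\eps/c_0<1/2$.

For $(x,\zeta)\in Q$, define $\xi_n(x,\zeta)$ as the solution $\xi$ of
\begin{equation}\label{tune}
\alpha_n+\Delta_nx+\omega_ny_0+\xi\chi_n/b_n=y_*+(k+1)h+\zeta .
\end{equation}
Put
\[
T_n(x,\zeta)=t_0+\xi_n(x,\zeta)\tau,\qquad X_n(x,\zeta)=g_n(x)+\xi_n(x,\zeta)\,p(d_n)/a_n .
\]
The function $\xi_n$ is affine and satisfies $|\xi_n|\le C\ell_n$ on $Q$, with $C$ independent of $\eps$ and $\tau$. One of its two partial derivatives has modulus at least $c\ell_n$. So the image under $\xi_n$ of Lebesgue measure on $Q$ has density at most $C/\ell_n$. Since $\ell_n\to0$, the choice of $t_0$ implies that
\begin{equation}\label{inB}
\text{the area of }\{(x,\zeta)\in Q:\ T_n(x,\zeta)\notin B\}\text{ tends to }0 .
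\end{equation}

Moreover $|X_n-g_n|\le C\eps$ on $Q$, and the coefficient of $\zeta$ in $X_n$ tends to $0$. Along a subsequence, $X_n$ therefore converges to an affine function $\tilde g$ of $x$ alone, with $|\tilde g-g|\le C\eps$ on $J$. In view of \eqref{meet}, we can fix $\eps$ so small that $\tilde g$ is non-constant and
\[
E=p_{e'}(F^w_{t_0})\cap\tilde g^{-1}(E_0)
\]
has positive measure.

\medskip\noindent\textbf{Step 4. The new point.}
For each fixed $\zeta$, apply Lemma \ref{moving} to the word $w$ with the identity map and the directions $e_n'$. Apply it also to each word $w_l$ with the maps $X_n(\cdot,\zeta)$ and the directions $e_n$. Integrate over $\zeta$, using dominated convergence, and recall \eqref{inB} and $B\subset G$. We find that, for large $n$, a set of $(x,\zeta)\in E\times(-|h|/8,|h|/8)$ of positive area satisfies
\begin{equation}\label{good}
t:=T_n(x,\zeta)\in B,\qquad x\in p_{e_n'}(F^w_t),\qquad X_n(x,\zeta)\in\bigcap_{l=1}^kp_{e_n}(F_t^{w_l}).
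\end{equation}

For such a pair, take $z\in F_t^w$ with $p_{e_n'}(z)=x$. By \eqref{phi}, the point $\Phi_n^t(z)$ lies on the line $p_{e_n}^{-1}(X_n(x,\zeta))$. By \eqref{height} and \eqref{tune}, its second coordinate differs from $y_*+(k+1)h$ by less than $|h|/4$. The same line meets each $F_t^{w_l}$. So it contains a $(k+1)$-ladder of $F_t\cup\Phi_n^t(F_t)$, and \eqref{union} gives
\[
S^t_{u_n,e^*}\bigl(X_n(x,\zeta)\bigr)\in L_{k+1}(t,e^*).
\]

The affine map $(x,\zeta)\mapsto(\xi_n,X_n)$ is invertible, because $\xi_n$ depends non-trivially on $\zeta$ and $g_n$ is non-constant. By Fubini's theorem, there is a single value of $\xi_n$ for which the values of $X_n$ arising in \eqref{good} fill a set of positive length. The corresponding $t$ belongs to $B$ and has $|L_{k+1}(t,e^*)|>0$, contrary to the definition of $B$. This proves \eqref{ind}, and with it Theorem \ref{ladders}.\qed

\section{Proof of the main result}\label{sec:main}

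\begin{lemma}\label{grid}
If $|L_k(t,e^*)|>0$ for every $k$, then $\dim_AF_t=2$.
\end{lemma}

\begin{proof}
Fix $k$, take a $k$-frame for $(t,e^*)$ whose base has positive measure, and let $x_0$ be a density point of the base. Put $\delta=|h|\,|\lambda_2/\lambda_1|^n$. For large $n$ the base contains points
\[
x_j\in\bigl(x_0+j\delta,\ x_0+(j+\tfrac12)\delta\bigr),\qquad1\le j\le k .
\]
Choose $z_{j,l}\in F_t^{w_l}$ with $p(z_{j,l})=x_j$.

There is a linear functional $p'=p_{e^{*\perp}}+\beta_0p$, with $\beta_0$ depending only on $A_1$, such that $A_1$ is diagonal in the coordinates $(p,p')$, with entries $\lambda_1,\lambda_2$. Apply $(f_1^t)^n$ to the $k^2$ points $z_{j,l}$, and put $r=|h||\lambda_2|^n$. Images with different $j$ differ by at least $r/2$ in the coordinate $p$. Images with the same $j$ and different $l$ differ by at least $r/2$ in the coordinate $p'$. All the differences, in both coordinates, are $O(kr)$.

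So $F_t$ contains $k^2$ points which are $cr$-separated and lie in a ball of radius $Ckr$, where $c$ and $C$ depend only on $A_1$. Since $k$ is arbitrary, $\dim_AF_t=2$.
\end{proof}

The converse direction is elementary and holds for every parameter; compare \cite{BKY}.

\begin{lemma}\label{ssc}
If the SSC holds, then $F_t$ is porous.
\end{lemma}

\begin{proof}
Let $d>0$ be the least distance between two of the sets $f_i^t(F_t)$. The compact set $F_t$ is totally disconnected, so it contains no segment. By compactness, there is $\eps\in(0,d/2)$ such that every segment of length $d/2$ contains a point at distance more than $\eps$ from $F_t$.

Let $x\in F_t^u$, and let $\alpha$ be the smaller singular value of $A_u$. Smaller singular values decrease along the prefixes of $u$, so the open ball $B(x,\alpha d)$ meets $F_t$ only in $F_t^u$. Consider a segment of length $d/2$ which starts at $(f_u^t)^{-1}(x)$ and points in the direction most contracted by $A_u$. Let $z$ be a point of this segment at distance more than $\eps$ from $F_t$. The ball $B(f_u^t(z),\eps\alpha)$ misses $F_t^u$ and lies in $B(x,\alpha d)$, so it misses $F_t$. As $u$ runs through the prefixes of a coding of $x$, the numbers $\alpha$ tend to $0$ with successive ratios at least $\lambda_-$. Hence $F_t$ is porous.
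\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the SSC holds, then $\dim_AF_t<2$ by Lemma \ref{ssc}. If $s<1$, then $\I^N$ is thin for some $N$, so Lemma \ref{thin} shows that the SSC holds for almost every $t$. If $s>1$, then Theorem \ref{ladders} and Lemma \ref{grid} give $\dim_AF_t=2$ for almost every $t$ at which the SSC fails. For these $t$ and every $e\in\Theta$, almost every fibre over $p_e(F_t)$ contains a $k$-ladder for each $k$. A $k$-ladder consists of $k$ points which are $|h|/2$-separated and lie in an interval of length $k|h|$. So these fibres have Assouad dimension $1$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{cor}]
For $0<\eta\le1/10$, let
\[
A_1=A_2=A_3=\begin{pmatrix}2/5&0\\0&\eta\end{pmatrix},\qquad
A_4=A_5=A_6=\begin{pmatrix}2/5&0\\1/5-\eta/2&\eta\end{pmatrix}.
\]
This tuple is dominated, its norms are less than $1/2$, and
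\[
s=1+\frac{\log(12/5)}{\log(1/\eta)} .
\]
Choose $\eta$ so that $s<1+\eps$. Domination and the norm bound persist under small perturbations, and $s$ varies continuously \cite{FS}. With $t_i=(0,i)$, the attractor lies on the vertical axis and satisfies the SSC. Since the SSC is an open condition on $(\mathsf A,t)$, Lemma \ref{ssc} gives (1).

For (2), let $\Gamma$ and $\Gamma'$ be the lines spanned by $(1,0)$ and $(2,1)$, both parametrized by the abscissa. Let $t_1,t_2,t_3$ be the points of $\Gamma$, and $t_4,t_5,t_6$ the points of $\Gamma'$, with abscissae $-3/5,0,3/5$. The first three maps act on $\Gamma$, and the last three on $\Gamma'$, as $x\mapsto2x/5+d$ with $d\in\{0,\pm3/5\}$. Every point of $[-4/5,4/5]$ is the image of a point of $[-3/4,3/4]$ under one of these three maps.

Perturb all the matrices and translations by at most a small $\delta$. Let $u$ be a word in $\{1,2,3\}$ and $v$ a word in $\{4,5,6\}$. By invariance of narrow cones around $\Gamma$ and $\Gamma'$, the directions of $f_u^t(\Gamma)$ and $f_v^t(\Gamma')$ are within $O(\delta)$ of those of $\Gamma$ and $\Gamma'$. The two lines are stretched by factors comparable to $\|A_u\|$ and $\|A_v\|$. They cross at a single point $f_u^t(z)=f_v^t(z')$, with $z\in\Gamma$ and $z'\in\Gamma'$.

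Start with the empty words, for which $z=z'=0$. At each step, append a letter to the word whose matrix has the larger norm, choosing the letter by the covering property above. The two norms remain comparable. After the step, the abscissa belonging to the extended word is within $O(\delta)$ of $[-3/4,3/4]$, and the other abscissa has changed by $O(\delta)$. Each word is extended at least once in a bounded number of steps. So, for small $\delta$, both abscissae stay in $[-4/5,4/5]$ and the process never stops.

In the limit we obtain $\ii\in\{1,2,3\}^\nn$ and $\jj\in\{4,5,6\}^\nn$ with $\pi_t(\ii)=\pi_t(\jj)$. Thus the SSC fails throughout a neighbourhood of this pair $(\mathsf A,t)$. Now (2) follows from Theorem \ref{main} and the bound $\dim_HF_t\le s$.
\end{proof}

\end{document}
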